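\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Almost all rigid modules are reachable]{Almost all rigid modules in Grassmannian\\ cluster categories are reachable}
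\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reachability conjecture predicts that the cluster variables of the Grassmannian $Gr_{k,n}$ correspond to all the rigid indecomposable modules in the category of (Jensen--King--Su 2016). We prove that in every rank $r$ it holds for all but a fraction $O(n^{-1/2})$ of these modules, when $k$ grows in proportion to $n$. We also give an asymptotic formula for the number of cluster variables of any given degree. To prove these results we encode rigid modules by wiring diagrams on a punctured cylinder, and we find moves on the diagrams which reflect reachability. The conjecture remains open for the exceptional modules.
\end{abstract}

\maketitle

\section{Introduction}

The main result of this paper is that, in each rank, almost every rigid indecomposable module in a large Grassmannian cluster category gives a cluster variable. This section states the result and some applications. The background on cluster categories and band modules is collected in Section~\ref{sec:background}.

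Scott \cite{Scott} proved that the homogeneous coordinate ring of $Gr_{k,n}$ is a \emph{cluster algebra} \cite{FZ}, with a seed for each of Postnikov's \emph{plabic graphs} \cite{Postnikov} of the top cell. Her description was extended to open Schubert varieties by Serhiyenko, Sherman-Bennett and Williams \cite{SSW}, and to open positroid varieties by Galashin and Lam \cite{GL}. Plabic graphs display only Pl\"ucker coordinates, however, and most of these algebras have infinitely many other cluster variables. One would like to know what they are without following every possible sequence of mutations.

The expected answer comes from the work of Geiss, Leclerc and Schr\"oer \cite{GLS1,GLS2} on preprojective algebras. We use the form given to it by Jensen, King and Su \cite{JKS}. They construct a category $\CM(B_{k,n})$ in which each cluster variable of degree $r$ is the character of a rigid indecomposable module of rank $r$. The modules which arise in this way are called \emph{reachable}. The following is the Grassmannian case of the reachability conjecture; see \cite{GLS1,BIRS}.

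\begin{conjecture}\label{conj}
Every rigid module in $\CM(B_{k,n})$ is reachable.
\end{conjecture}

Reachability is known for acyclic \cite{BMRRT} and tubular \cite{BKL} cluster categories, which covers the Grassmannians of finite and tame type. A monoidal version in the acyclic case is due to Sakamoto \cite{Sakamoto}. Reachability can fail in other cluster categories \cite[Example 4.3]{Plamondon}. For general $(k,n)$, modules of rank one give the Pl\"ucker coordinates, and rigid modules of rank two are described and matched with cluster variables in \cite{BBGL,LY}. In this paper we treat all ranks.

\subsection{Notation for modules}

Let $R=\C[[t]]$ and $K=\C((t))$. A \emph{chain} $M$ of rank $r$ consists of free $R$-modules $M_i$ of rank $r$, for $i\in\Z/n$, together with maps
\[
x_i:M_{i-1}\to M_i,\qquad y_i:M_i\to M_{i-1},\qquad x_iy_i=t,\quad y_ix_i=t.
\]
For $0<k<n$, the category $\CM(B_{k,n})$ consists of the chains with $x_n\cdots x_1=t^{n-k}$. We call its objects \emph{modules}. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We write $\overline M=M/tM$.

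For $0\le d\le r$, let $D_d=\diag(t,\dots,t,1,\dots,1)$, with $d$ entries equal to $t$. Since $tM_i\subseteq x_iM_{i-1}$, every chain has bases in which
\begin{equation}\label{eq:smith}
x_i=D_{d_i}\,g_i,\qquad g_i\in\GL_r(R).
\end{equation}

\begin{definition}
A module is \emph{$c$-thick} if it has bases as in \eqref{eq:smith} in which every $g_i$ is congruent modulo $t^c$ to a monomial matrix.
\end{definition}

Let $w_r(k,n)$ be the coefficient of $q^{rk}$ in $(1+q+\dots+q^r)^n$. This is the number of distinct torus weights in the degree $r$ part of the coordinate ring of $Gr_{k,n}$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Fix $r\ge1$ and $0<\kappa<1$, and let $n\to\infty$ with $k/n\to\kappa$.
\begin{enumerate}
\item Among the isomorphism classes of rigid indecomposable modules of rank $r$ in $\CM(B_{k,n})$, the proportion which are not reachable is $O(n^{-1/2})$.
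\item The number of cluster variables of degree $r$ of $Gr_{k,n}$ is asymptotic to
\[
C_r(\kappa)\;n^{r^2-1}\;w_r(k,n),
\]
where $C_r(\kappa)>0$ is the finite weighted sum of volumes of polyhedra given in \eqref{eq:constant}.
\end{enumerate}
\end{theorem}

We deduce this from a criterion which holds for all $k$ and $n$.

\begin{theorem}\label{thm:thick}
Let $c_r=2\,(r!)^5$. Every $c_r$-thick rigid indecomposable module of rank $r$ is reachable.
\end{theorem}

\begin{remark}
These theorems fall short of Conjecture~\ref{conj}. Every rigid module is $1$-thick by Lemma~\ref{lem:monomial}, but our proof needs more room than that. In particular, Theorem~\ref{thm:main} says nothing about a fixed Grassmannian as the rank tends to infinity.
\end{remark}

\subsection{Outline of the proof}

The first step is to show that the reduction modulo $t$ of a rigid indecomposable module is a band module. We draw it as a closed curve winding $r$ times around a cylinder with $n$ punctures. Rigidity forces this curve to have exactly $r^2-1$ crossings, and the module is recovered by attaching a matrix to each crossing and each puncture (Section~\ref{sec:diagrams}).

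The second step is to move punctures across the curve. Two local moves remove a simple module. A third move pushes two distant punctures across the curve in opposite directions; it comes from an exact sequence modeled on the three-term Pl\"ucker relation. For each move, if the new module is reachable then so is the old one (Section~\ref{sec:moves}).

The third step is to enlarge the Grassmannian, carry the new punctures to a crossing, and use them to open it. This splits the module into summands of smaller rank, and Theorem~\ref{thm:thick} follows by induction. Finally we count diagrams, and show that a random diagram gives a thick module (Section~\ref{sec:proofs}).

The matrices attached to crossings are the braid matrices of \cite{Kalman,CGGS}. The action of a crossing, and the idea of opening a crossing whose action has shrunk to zero, are borrowed from Legendrian knot theory; see \cite{EHK,CGGS}. We use no results from that theory.

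\subsection{Applications of the main result}

Let $G$ be a reduced plabic graph for a Schubert or positroid variety in $Gr_{k,n}$. Its face labels are weakly separated, so they extend to a maximal weakly separated collection $\mathcal F$ \cite{OPS}. Let $T_{\mathcal F}$ be the sum of the corresponding rank one modules, and let $U_G$ be the sum of those which do not label interior faces of $G$. Theorem~\ref{thm:thick} and Lemma~\ref{lem:projection} give the following relative version.

\begin{corollary}
Let $M$ be as in Theorem~\ref{thm:thick}, with $\Ext^1(U_G,M)=0$. Then $M$ is a summand of a module obtained from $T_{\mathcal F}$ by mutating only at the mutable vertices of the dual quiver of $G$.
\end{corollary}

In finite type, Jensen, King and Su observed that each weight of a degree $r$ cluster variable is shared by exactly $r$ of them \cite[Section 2]{JKS}. Theorem~\ref{thm:main} shows that in large Grassmannians the average number of cluster variables per weight instead has order $n^{r^2-1}$.

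For $r=2$, our diagrams amount to cutting a cycle of $\ell$ punctures into three arcs which satisfy the strict triangle inequalities, where $\ell=\#\{i:d_i=1\}$. For $\ell=6,8,10$ there are $2,8,20$ ways to do so, in agreement with \cite[Example 4.2]{LY}.

\section{Background on cluster categories and band modules}\label{sec:background}

\subsection{Background on cluster categories}

We use the following facts from \cite{JKS}. The category $\CM(B_{k,n})$ is Frobenius and Krull--Schmidt, and its stable category is Hom-finite and $2$-Calabi--Yau. In particular, $\Ext^1(M,N)=0$ if and only if $\Ext^1(N,M)=0$. The rank one modules are the $L_I$, for $I\in\binom{[n]}k$, where $x_i=1$ for $i\in I$ and $x_i=t$ otherwise. The indecomposable projectives $P_i$ are the $L_I$ with $I$ a cyclic interval. We have $\Ext^1(L_I,L_J)=0$ if and only if $I$ and $J$ are weakly separated.

Each maximal weakly separated collection gives a cluster-tilting module with $k(n-k)+1$ summands, and all these modules are related by mutations \cite{JKS,OPS}. A module is \emph{reachable} if it lies in $\add T$ for some $T$ in this mutation class. Thus rank one modules are reachable. The reachable indecomposable modules of rank $r$ are in bijection with the cluster variables of degree $r$, frozen variables included \cite[Section 9]{JKS}.

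We also use four facts about Hom-finite $2$-Calabi--Yau categories with a cluster-tilting object \cite{IY,DK,ZZ}. Here summands are indecomposable and are counted up to isomorphism.
\begin{itemize}
\item Every rigid object is a direct summand of a cluster-tilting object.
\item All cluster-tilting objects have the same number $\ell$ of summands.
\item Two cluster-tilting objects which share $\ell-1$ summands are equal or are related by a mutation.
\item The indices of the summands of one cluster-tilting object with respect to another are linearly independent.
\end{itemize}

The next lemma expresses the known compatibility of Bongartz completion with mutation; see \cite[Section 4.2]{Cao}. We include a proof of the form that we need.

\begin{lemma}\label{lem:projection}
Let $V\to X\to U\to V[1]$ be a triangle in the stable category, with $U$ and $V$ rigid and $\Ext^1(U,X)=0$.
\begin{enumerate}
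\item The module $U\oplus X$ is rigid.
\item If $U$ and $V$ are reachable, then so is $U\oplus X$. It can be reached from any reachable cluster-tilting module containing $U$ without mutating at a summand of $U$.
\end{enumerate}
The same statements hold for a triangle $U\to X\to V\to U[1]$.
\end{lemma}

\begin{proof}
(1) A map $X\to X[1]$ factors through $V[1]$, because $\Ext^1(X,U)=0$. The resulting map $X\to V[1]$ factors through $U$, because $V$ is rigid. Since $\Ext^1(U,X)=0$, the original map is zero.

(2) For any object $Y$, choose a triangle $Y\to Y^U\to U_Y\to Y[1]$ whose last map is a right $\add U$-approximation. This condition says that $U_Y\in\add U$ and $\Ext^1(U,Y^U)=0$. Up to summands in $\add U$, the object $Y^U$ is well defined and additive in $Y$, and $V^U=X$.

Let $Y$ be rigid with $j$ summands. By (1) we can complete $U\oplus Y^U$ to a cluster-tilting object. With respect to it, the shift of a summand $Z$ of $Y$ has index $[U_Z]-[Z^U]$. These $j$ indices are independent, so $U\oplus Y^U$ has at least $j$ summands. Taking $j=\ell$ and $j=\ell-1$, we see that $T\mapsto U\oplus T^U$ sends cluster-tilting objects to cluster-tilting objects, and adjacent ones to equal or adjacent ones. It fixes those which contain $U$. Apply it to a mutation sequence from a cluster-tilting object containing $U$ to one containing $V$.

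The last assertion follows by passing to the opposite category.
\end{proof}

Taking $X=U\oplus V$ shows that a rigid module is reachable as soon as its indecomposable summands are. Let $S_i$ denote the one-dimensional simple representation at the vertex $i$.

\begin{lemma}\label{lem:box}
Let $X$ be rigid with $\dim\Hom(X,S_i)=1$, and let $X'$ be the kernel of a nonzero map $X\to S_i$. Then $X'$ is rigid. If $X'$ is reachable, then so is $X$.
\end{lemma}

\begin{proof}
The map $\End X\to\Hom(X,S_i)$ is onto, so $\Ext^1(X,X')=0$. Put $V=\rad P_i$. Pulling back along $P_i\to S_i$ gives an exact sequence $0\to V\to X'\oplus P_i\to X\to0$. Since $V$ has rank one, $X'$ is rigid by Lemma~\ref{lem:projection}.

We have $V=L_I$, where $I$ is a union of at most two cyclic intervals. So the $R$-dual of $V$ has at most two generators, and the cosyzygy $V[1]$ has rank at most one. Hence $V[1]$ is reachable, and Lemma~\ref{lem:projection} applies to the triangle $X'\to X\to V[1]\to X'[1]$.
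\end{proof}

We can insert into a module a new edge on which $x=1$, or one on which $x=t$. This defines a fully faithful functor $\iota$ to $\CM(B_{k+1,n+1})$ or to $\CM(B_{k,n+1})$, respectively. It preserves rigidity, by Lemma~\ref{lem:modt} below.

\begin{lemma}\label{lem:insert}
If $M$ is rigid and $\iota M$ is reachable, then $M$ is reachable.
\end{lemma}

\begin{proof}
Let $P$ be the sum of the indecomposable projectives of the smaller category. An indecomposable projective of the larger category which lies in the image of $\iota$ is a summand of $\iota P$. Let $P'$ be the sum of the others; there are $n-k$ of them in the first case and $k$ in the second. Counting summands shows that $\iota T\oplus P'$ is cluster-tilting whenever $T$ is. Hence $T\mapsto\iota T\oplus P'$ commutes with mutation.

Start with a $T$ made of rank one modules. The module $\iota P\oplus\iota M$ is rigid, so by Lemma~\ref{lem:projection} we can reach $\iota M$ from $\iota T\oplus P'$ without mutating at $\iota P$. This sequence is the image of a mutation sequence which starts at $T$ and reaches $M$.
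\end{proof}

\subsection{Background on band modules}

\begin{lemma}\label{lem:modt}
For modules $M,N$ of ranks $r,r'$ we have $\dim\Hom(\overline M,\overline N)\ge rr'$, with equality if and only if $\Ext^1(M,N)=0$. In that case $\Hom(M/t^c,N/t^c)=\Hom(M,N)/t^c$ for all $c\ge1$.
\end{lemma}

\begin{proof}
After inverting $t$, any linear map $M_0\to N_0$ extends uniquely to a homomorphism. So $\Hom(M,N)$ is free of rank $rr'$. The $R$-module $\Ext^1(M,N)$ has finite length. Now apply $\Hom(M,-)$ to $0\to N\xrightarrow{t^c}N\to N/t^c\to0$.
\end{proof}

We describe changes of basis in \eqref{eq:smith}. Consider two chains given by $(g_i)$ and $(g_i')$, with the same $d_i$. Given invertible matrices $h_i$, put $a_i=g_i'h_{i-1}g_i^{-1}$. Then $(h_i)$ commutes with all $x_i$ and $y_i$ exactly when each pair $(a_i,h_i)$ has the form
\begin{equation}\label{eq:gauge}
a_i=\begin{pmatrix}p&q\\ts&u\end{pmatrix},\qquad h_i=\begin{pmatrix}p&tq\\s&u\end{pmatrix},
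\end{equation}
with blocks of sizes $d_i$ and $r-d_i$. This holds over $R$ and over $R/t^c$, and such pairs lift from $R/t^c$ to $R$. So if two chains are isomorphic modulo $t^c$, we can change bases to arrange that $g_i\equiv g_i'\pmod{t^c}$. In particular, $c$-thickness depends only on $M/t^c$.

Call a chain \emph{monomial} if the $g_i$ are monomial matrices. Following its basis vectors under the $x_i$ arranges them into closed \emph{curves}. The \emph{itinerary} of a basis vector is the periodic sequence of entries of the $D_{d_i}$, each $t$ or $1$, which it meets going forward. A monomial chain is \emph{primitive} if it has one curve and its $r$ basis vectors at a vertex have distinct itineraries.

The reduction $\overline M$ of a module is a nilpotent representation with $xy=yx=0$, so it is a module over a string algebra. By \cite{BR}, each indecomposable such representation is a string module or a band module. A band module is given by a primitive cyclic walk and an invertible Jordan block; it is indecomposable and it determines the walk. The relations force the walk to go around $\Z/n$ in one direction. So band modules with a block of size one are the reductions of primitive monomial chains. By \cite{Krause}, a band module with a block of size $s$ has an endomorphism ring of dimension $s+s^2h$, where the integer $h$ depends only on the walk.

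\begin{lemma}\label{lem:monomial}
Let $M$ be a rigid module.
\begin{enumerate}
\item $M$ is $1$-thick.
\item Suppose $M$ agrees modulo $t^c$ with a monomial chain having $j$ curves. Then $M$ is a sum of at least $j$ indecomposable modules, each of which agrees modulo $t^c$ with a primitive monomial chain.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:modt}, idempotents of $\End(M/t^c)$ lift to $\End M$.

(1) We may assume that $M$, and hence $\overline M$, is indecomposable. The ranks of $x_i$ and $y_i$ on $\overline M$ add up to $r$. So the ranks of all the arrows add up to $\dim\overline M$, which rules out a string module. For a band module with a block of size $s$ we have $s\mid r$ and $r^2=s+s^2h$. Hence $s=1$.

(2) A monomial chain is the sum of its curves. After rescaling, a curve carries a single unit $\lambda$. If the curve repeats a primitive curve $s$ times, then it is the sum of $s$ copies of that curve, carrying the $s$-th roots of $\lambda$. Thus $M/t^c$ is a sum of primitive monomial chains taken modulo $t^c$. These are indecomposable modulo $t$, and the decomposition lifts to $M$.
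\end{proof}

\section{Wiring diagrams for rigid modules}\label{sec:diagrams}

\subsection{Diagrams and presentations}

\begin{definition}
A \emph{diagram} of rank $r$ is a word in \emph{crossings} $\sigma_1,\dots,\sigma_{r-1}$ and \emph{punctures} $\pi_0,\dots,\pi_r$. We require that it begins with a puncture and that its crossings, read as simple transpositions, multiply to an $r$-cycle.
\end{definition}

We draw a diagram from left to right on a cylinder, with $r$ strands at \emph{levels} $1,\dots,r$ counted from the top. The letter $\sigma_d$ crosses the strands at levels $d$ and $d+1$. The letter $\pi_d$ is a puncture with exactly $d$ strands above it, and we call $d$ its \emph{depth}. The strands close up into one curve. Any two strands eventually cross, in both directions, because each strand visits every level.

Let $B_d(b)$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&b\end{smallmatrix}\right)$ in rows and columns $d,d+1$. A \emph{labeling} of a diagram consists of a unit $\lambda\in R^\times$ and an element $b_\alpha\in R$ for each crossing $\alpha$. Attach the matrix $B_d(b_\alpha)$ to $\alpha=\sigma_d$, the matrix $D_d$ to $\pi_d$, and $\diag(\lambda,1,\dots,1)$ to the start of the word. This defines a chain. We place $M_i=R^r$ just after the $i$-th puncture, and $x_i$ is the composite of the matrices met in going from $M_{i-1}$ to $M_i$.

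\begin{definition}
A \emph{presentation} of a module of rank $r$ is a labeled diagram which defines it, has exactly $r^2-1$ crossings, and has $b_\alpha\in tR$ for all $\alpha$.
\end{definition}

Let $M$ and $M'$ be chains defined by labeled diagrams which differ only in the depths of the punctures, and whose labels $b_\alpha$ all lie in $tR$. Modulo $t$, each $B_d(b_\alpha)$ is a transposition. A homomorphism $\varphi:\overline M\to\overline{M'}$ therefore amounts to a complex matrix in each gap of the word. Its entry $\varphi_{ij}$ belongs to the strands at levels $i$ and $j$, and travels with them through crossings. At the start of the word it is multiplied by a nonzero scalar. At a puncture of depth $d$ in $M$ and $d'$ in $M'$, the values $\varphi^-$ before it and $\varphi^+$ after it are subject to exactly these conditions:
\begin{equation}\label{eq:rules}
\begin{cases}
\varphi^+_{ij}=0&\text{if } i\le d'\text{ and } j>d,\\
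\varphi^-_{ij}=0&\text{if } i>d'\text{ and } j\le d,\\
\varphi^+_{ij}=\varphi^-_{ij}&\text{otherwise.}
\end{cases}
\end{equation}
For $\alpha=\sigma_d$, let $\varphi(\alpha)$ be the entry $(d,d+1)$ just after $\alpha$. It equals the entry $(d+1,d)$ just before $\alpha$.

\begin{lemma}\label{lem:count}
Suppose that the two diagrams are equal, or that the second is obtained from the first by increasing one depth by $1$ and decreasing another by $1$. Then $\varphi$ is determined by the numbers $\varphi(\alpha)$ and one diagonal entry. If the diagrams are equal, any diagonal entry will do. Consequently, if $M$ and $M'$ are modules with such presentations, then $\Ext^1(M,M')=0$.
\end{lemma}

\begin{proof}
Suppose that all $\varphi(\alpha)$ vanish. Since $|d-d'|\le1$, the first case of \eqref{eq:rules} forces $i\le j$ and the second forces $i\ge j$. So a nonzero entry with $i<j$ stays nonzero when we follow its two strands backward to their last crossing. A nonzero entry with $i>j$ stays nonzero when we follow them forward to their next crossing. Both are impossible, so $\varphi$ is diagonal.

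The diagonal entries form a function on the curve. If the diagrams are equal, any one value determines it. Otherwise the first two cases of \eqref{eq:rules} each apply at exactly one point of the curve. The function vanishes on the arc from the first point to the second, and on the other arc it is determined by one value.

For presentations we obtain $\dim\Hom(\overline M,\overline{M'})\le r^2$, and Lemma~\ref{lem:modt} applies.
\end{proof}

In particular, a module with a presentation is rigid. Moreover a diagram presents at most one module. Indeed, taking determinants gives $\lambda=(-1)^{r^2-1}$. So two such modules have the same reduction, and its identity map lifts to an isomorphism.

\begin{proposition}\label{prop:normal}
Let $M$ be a $c$-thick rigid indecomposable module, where $c\ge1$. Then $M$ has a presentation with all $b_\alpha\in t^cR$. Moreover, we can arrange that the crossings between a puncture $\pi_d$ and the next puncture form a reduced word for a shuffle of the top $d$ strands with the others.
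\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monomial}, $M$ agrees modulo $t^c$ with a primitive monomial chain. Just before each puncture, order its basis vectors lexicographically by itinerary, with $t$ preceding $1$. Those about to meet $t$ then pass above the puncture. After the puncture, the upper group and the lower group are each still in lexicographic order. A shuffle restores the full order, and we choose a reduced word for it. After rescaling the basis vectors, we obtain a diagram which, with all $b_\alpha=0$ and a suitable $\lambda$, agrees with $M$ modulo $t^c$. Let $h$ be its number of crossings.

Consider a crossing $\alpha$, with upper incoming strand $s$ and lower incoming strand $s'$. The preceding puncture has $s$ above it and $s'$ below it. By the lexicographic ordering, the next puncture which separates them has $s'$ above it and $s$ below it, and they do not cross again before that puncture. By \eqref{eq:rules} there is an endomorphism $\varphi$ of $\overline M$ supported on the entry in row $s'$ and column $s$ between these two punctures. It has $\varphi(\alpha)\neq0$, and $\varphi(\alpha')=0$ for all other crossings $\alpha'$. With the identity, this gives $h+1$ independent endomorphisms. Lemma~\ref{lem:count} now shows that $\dim\End\overline M=h+1$. Hence $h=r^2-1$.

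It remains to correct the labeling. Write $x_i=D_{d_i}g_i$ for $M$, and $x_i=D_{d_i}g_i(b,\lambda)$ for the labeled diagram. Suppose that, for some $j\ge c$,
\[
g_i=(1+t^j\varepsilon_i)\,g_i(b,\lambda),\qquad b_\alpha\in t^cR.
\]
We can arrange this for $j=c$. The class of $(\varepsilon_i)$ modulo $t$ can be changed in three ways: by a change of basis \eqref{eq:gauge} with $p-1,q,s,u-1$ divisible by $t^j$, by adding a multiple of $t^j$ to some $b_\alpha$, and by adding a multiple of $t^j$ to $\lambda$. We claim that these changes span all $n$-tuples of complex matrices.

Let $(\varphi_i)$ annihilate them under the pairing $\sum_i\tr(\varphi_i\varepsilon_i)$. Place $\varphi_i$ just before the $i$-th puncture, and transport it backward by conjugation to the previous puncture. A change of basis alters $\varepsilon_i$ by $a_i'-g_ih_{i-1}'g_i^{-1}$, where modulo $t$
\[
a_i'=\begin{pmatrix}p'&q'\\0&u'\end{pmatrix},\qquad h_i'=\begin{pmatrix}p'&0\\s'&u'\end{pmatrix}
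\]
with arbitrary blocks. So $\tr(\varphi^-a_i')=\tr(\varphi^+h_i')$ at the $i$-th puncture. This is precisely \eqref{eq:rules} with $d'=d$, so $\varphi\in\End\overline M$. Next, $B_d(b+t^j)=(1+t^jE_{d+1,d})B_d(b)$, where $E_{d+1,d}$ is a matrix unit. So varying $b_\alpha$ gives $\varphi(\alpha)=0$. Varying $\lambda$ shows that a diagonal entry vanishes. By Lemma~\ref{lem:count}, $\varphi=0$, which proves the claim.

We can therefore replace $j$ by $j+1$. The successive corrections converge $t$-adically to the required presentation.
\end{proof}

\subsection{Actions}

Let $\alpha=\sigma_d$ be a crossing. The \emph{loop} of $\alpha$ is the part of the curve which leaves $\alpha$ at level $d$ and runs until it first returns to $\alpha$. It returns at level $d$, since there is only one curve. Let $J_i$ be the set of levels at which the loop passes the $i$-th puncture. The size of $J_i$ is independent of $i$ and lies strictly between $0$ and $r$.

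\begin{definition}
The \emph{action} of $\alpha$ is
\begin{equation}\label{eq:action}
a(\alpha)=\sum_{i=1}^n\Big(\big|J_i\cap[1,d_i]\big|-\frac{d_i\,|J_i|}r\Big).
\end{equation}
\end{definition}

The action is an integer when $r$ divides $\sum d_i$. Punctures of depth $0$ or $r$ do not contribute to it.

Let $z$ be a function on the curve which is constant between punctures, and which increases by $1-d/r$ when passing above $\pi_d$ and by $-d/r$ when passing below it. Such a function exists because the total increase is zero. Then $a(\alpha)$ is the value of $z$ on the upper incoming strand minus its value on the lower one.

Change bases in every gap by the diagonal matrix with entries $t^z$. This turns $D_d$ into the scalar $t^{d/r}$, and $B_d(b_\alpha)$ into $B_d(\gamma_\alpha)$, where $b_\alpha=\gamma_\alpha t^{a(\alpha)}$. Suppose that the crossings are $\alpha_1=\sigma_{e_1},\dots,\alpha_h=\sigma_{e_h}$ in order, and that $\sum d_i=r(n-k)$. Then the labeled diagram defines a module if and only if
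\begin{equation}\label{eq:braid}
B_{e_h}(\gamma_{\alpha_h})\cdots B_{e_1}(\gamma_{\alpha_1})\,\diag(\lambda,1,\dots,1)=1.
\end{equation}
This equation does not involve the punctures. For $h=r^2-1$ it is a system of $r^2$ polynomial equations in $r^2$ unknowns. We call a solution \emph{nonsingular} if the Jacobian is invertible there.

\begin{lemma}\label{lem:constant}
The solution of \eqref{eq:braid} given by a presentation is nonsingular, and its coordinates lie in $\C$.
\end{lemma}

\begin{proof}
Let $F(b,\lambda)$ be the product of all the matrices of the word. At the given labeling $F=t^{n-k}$, so $\partial F/\partial b_\alpha=t^{n-k}A^{-1}E_{d+1,d}A$, where $A$ is the product up to and including $\alpha=\sigma_d$. Identify $\End(M)\otimes K$ with the space of $r\times r$ matrices at the start of the word. Under the trace pairing, and up to nonzero scalars, the partial derivatives of $F$ are the functionals $\varphi\mapsto\varphi(\alpha)$ and one diagonal entry. On $\End M$ these $r^2$ functionals are independent modulo $t$, by Lemmas~\ref{lem:modt} and~\ref{lem:count}. So the solution is nonsingular.

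The nonsingular solutions of a square polynomial system over $\C$ form a finite scheme over $\C$. Hence its $K$-points have coordinates in $\C$.
\end{proof}

Call a crossing \emph{active} if $\gamma_\alpha\ne0$. For an active crossing, $a(\alpha)$ is the order of vanishing of $b_\alpha$. Starting from a presentation, we may thus change the punctures while keeping the solution of \eqref{eq:braid}. We again obtain a presentation, provided that $\sum d_i$ is a multiple of $r$ strictly between $0$ and $rn$, and all active crossings have positive action.

\section{Moves on diagrams}\label{sec:moves}

We use three moves on labeled diagrams.

\smallskip
(M1) SORTING. Replace a subword $\pi_d\pi_{d-1}$ by $\pi_{d-1}\pi_d$.

\smallskip
(M2) SHRINKING A CROSSING. If a crossing $\sigma_d$ has label $b\in tR$, replace $\pi_d\sigma_d\pi_d$ by $\pi_{d-1}\sigma_d\pi_{d+1}$, and replace $b$ by $b/t$.

\smallskip
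(M3) EXCHANGE. In a presentation, choose disjoint subwords $\pi_d\pi_d$ and $\pi_e\pi_e$ with $d<r$ and $e>0$. Replace them by $\pi_d\pi_{d+1}$ and $\pi_{e-1}\pi_e$, keeping the solution of \eqref{eq:braid}.

\begin{lemma}\label{lem:local}
Suppose that a labeled diagram defines a rigid module $X$, and that \textup{(M1)} or \textup{(M2)} transforms it into $X'$. Then $X'$ is a rigid module. If $X'$ is reachable, then so is $X$.
\end{lemma}

\begin{proof}
Let $i$ be the vertex between the two punctures. Modulo $t$, the image of $x_i$ is spanned by the basis vectors $v_{d+1},\dots,v_r$. The image of $y_{i+1}$ is spanned by $v_1,\dots,v_{d-1}$, together with $v_{d+1}$ in the case of (M2). So $\dim\Hom(X,S_i)=1$, and the kernel is obtained by replacing $v_d$ with $tv_d$.

In the new basis, the first $D_d$ becomes $D_{d-1}$. For (M1), the next matrix $D_{d-1}$ becomes $D_d$. For (M2), $D_dB_d(b)$ becomes $D_{d+1}B_d(b/t)$. Thus the kernel is $X'$, and Lemma~\ref{lem:box} applies.
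\end{proof}

\begin{lemma}\label{lem:exchange}
The move \textup{(M3)} changes each action by at most $1$. Suppose that it transforms $X$ into $X_1$, and that all active crossings of $X_1$ have action at least $2$. If $X_1$ is reachable, then so is $X$.
\end{lemma}

\begin{proof}
Mark the points of the curve where it passes the first pair of punctures at level $d+1$, and those where it passes the second pair at level $e$. Number them $1,2,3,4$; they occur in this cyclic order along the curve.

Let $\zeta$ be an integer function on the four arcs $(41),(12),(23),(34)$. Multiplying each basis vector of $X$ by $t^{-\zeta}$ gives new lattices in $X\otimes K$. This changes the four depths by the jumps of $\zeta$, and it changes each action by the difference of the values of $\zeta$ on the two strands. We use four choices.
\[
\begin{array}{c|c|cc}
&\zeta&\text{first pair}&\text{second pair}\\\hline
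X&(0,0,0,0)&\pi_d\pi_d&\pi_e\pi_e\\
X_1&(0,0,1,0)&\pi_d\pi_{d+1}&\pi_{e-1}\pi_e\\
X_1'&(-1,0,0,0)&\pi_{d+1}\pi_d&\pi_e\pi_{e-1}\\
X_2&(-1,0,1,0)&\pi_{d+1}\pi_{d+1}&\pi_{e-1}\pi_{e-1}
\end{array}
\]
The arcs $(12)$ and $(34)$ meet no crossing. So a crossing has actions $a$, $a+\eta$, $a+\eta$, $a+2\eta$ in the four rows, for some $\eta\in\{0,\pm1\}$. For an active crossing $a+\eta\ge2$. Hence all four rows are presentations, and they define rigid modules.

The second and third functions $\zeta$ are the maximum and the minimum of the other two. Thus $X_1=X+X_2$ and $X_1'=X\cap X_2$, and we have an exact sequence
\[
0\to X_1'\to X\oplus X_2\to X_1\to0.
\]
Two moves (M1) transform $X_1'$ into $X_1$, so $X_1'$ is reachable. Lemma~\ref{lem:count} gives $\Ext^1(X_1,X\oplus X_2)=0$. Now $X$ is reachable by Lemma~\ref{lem:projection}.
\end{proof}

\begin{lemma}\label{lem:open}
Let $X$ have a presentation of rank $r$ in which all active crossings have action at least $c\ge1$. Suppose that it contains a subword $\pi_d^{2c}\sigma_d\pi_d^{2c}$ whose crossing is active with action exactly $c$. If all $c$-thick rigid indecomposable modules of rank less than $r$ are reachable, then $X$ is reachable.
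\end{lemma}

\begin{proof}
Apply (M2) at this crossing, and use (M1) to move the two new letters outward. After doing this $c$ times, the subword has become
\[
\pi_{d-1}^c\,\pi_d^c\,\sigma_d\,\pi_d^c\,\pi_{d+1}^c,
\]
and the label $u$ of the crossing is a unit. By Lemma~\ref{lem:local}, the resulting module $Y$ is rigid, and it suffices to show that $Y$ is reachable.

In rows and columns $d,d+1$, put $N^+(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $N^-(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. Then
\begin{gather*}
B_d(u)=N^+(u^{-1})\,\diag(-u^{-1},u)\,N^-(u^{-1}),\\
D_dN^+(s)=N^+(ts)D_d,\qquad N^-(s)D_d=D_dN^-(ts).
\end{gather*}
By changing bases, we move $N^+$ forward and $N^-$ backward, each through $c$ punctures of depth $d$. Both become congruent to the identity modulo $t^c$. All other crossings have labels in $t^cR$.

So $Y$ agrees modulo $t^c$ with a monomial chain whose strands are those of the diagram with this crossing removed. The product of an $r$-cycle and a transposition has two cycles, so this chain has two curves. By Lemma~\ref{lem:monomial}, the indecomposable summands of $Y$ are $c$-thick and have rank less than $r$. They are reachable, and hence so is $Y$.
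\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:thick}}

We use induction on $r$, for all $k$ and $n$ at once. Rank one modules are reachable. Let $r\ge2$ and $c=c_{r-1}$, so that $c\ge r\ge2$ and $c_r=r^5c\ge4r^3c$. By Proposition~\ref{prop:normal}, our module $M$ has a presentation in which all active crossings have action at least $c_r$.

Call each crossing $\sigma_d$ a \emph{site of depth $d$}. Add one extra site of depth $1$, with no crossing, at the end of the word. Insert a \emph{reservoir} $\pi_0^L$ immediately to the left of each site, and a reservoir $\pi_r^L$ immediately to its right. This does not change the actions, and by Lemma~\ref{lem:insert} it suffices to prove that the new module is reachable. The actions computed below do not depend on $L$, so we may choose $L$ larger than the number of steps performed.

A \emph{step} at a site of depth $d$ is the following instance of (M3).
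\begin{itemize}
\item In the left reservoir, take the largest $j<d$ such that $\pi_j$ occurs at least twice, and replace the last $\pi_j$ by $\pi_{j+1}$.
\item In the right reservoir, take the smallest $j>d$ such that $\pi_j$ occurs at least twice, and replace the first $\pi_j$ by $\pi_{j-1}$.
\end{itemize}
The depths in each reservoir remain weakly increasing, and each depth other than $0,d,r$ occurs in it at most twice. Each step changes the total depth of each reservoir by one. So after $s$ steps there are at least $s/r-r$ letters $\pi_d$ immediately on each side of the site.

First perform $r(2c+r)$ steps at each of the $r^2-1$ crossings. Every crossing $\sigma_d$ now lies in a subword $\pi_d^{2c}\sigma_d\pi_d^{2c}$. We have made fewer than $3r^3c$ steps, so all active crossings have had action greater than $c$ throughout.

Next perform steps at the extra site until some active crossing has action $c$. We claim that this happens. Otherwise we have a presentation after any number of steps, since a step changes the actions by at most one. The extra site then carries a subword $\pi_1^N$ with $N$ arbitrarily large. Let $A$ be the product of the remaining matrices in cyclic order, omitting the scalar matrices $D_0$ and $D_r$. Then $A$ has entries in $R$, and the order of vanishing of $\det A$ is bounded independently of $N$. On the other hand, $AD_1^N=t^m$ for some $m$. This forces $m\ge N$, so $\det A$ vanishes to order $rm-N\ge(r-1)N$. This contradiction proves the claim.

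The module at which we stop is reachable, by Lemma~\ref{lem:open} and the inductive hypothesis. Applying Lemma~\ref{lem:exchange} to the steps in reverse order shows that $M$ is reachable. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The case $r=1$ is clear, with $C_1(\kappa)=1$. Let $r\ge2$ and $h=r^2-1$. The diagram of a presentation is specified by three pieces of data. These are its \emph{crossing word} $\beta=\sigma_{e_1}\cdots\sigma_{e_h}$, taken from a finite set; the positions of the crossings among the punctures, with $O(n^h)$ choices; and the depths $(d_1,\dots,d_n)$. The depths have sum $r(n-k)$, so there are $w=w_r(k,n)$ choices for them.

We sample the depths as follows. Let the $d_i\in\{0,\dots,r\}$ be independent, with $\Pr(d_i=d)$ proportional to $q_n^d$, where $q_n$ is chosen to make the mean $r(n-k)/n$. These probabilities converge to positive numbers $p_0,\dots,p_r$ depending only on $r$ and $\kappa$. Conditioning on the event $\mathcal E=\{\sum d_i=r(n-k)\}$ gives the uniform distribution on the $w$ depth sequences. We use three standard estimates. They hold uniformly here because the distributions converge.
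\begin{itemize}
\item By the local limit theorem \cite{Petrov}, $\Pr(\mathcal E)$ is asymptotic to a positive multiple of $n^{-1/2}$. The asymptotic value is unchanged by conditioning on a bounded number of the $d_i$.
\item A sum of $n$ independent, uniformly bounded variables differs from its mean by more than $\delta n$ with exponentially small probability, for any fixed $\delta>0$ \cite{Hoeffding}.
\item A sum of $N$ independent copies of a $\Z^2$-valued variable, whose support is not contained in a line, takes any given value with probability $O(1/N)$ \cite{Esseen}.
\end{itemize}

\smallskip
\emph{Step 1: there are $O(n^{h-1/2}w)$ non-reachable rigid indecomposable modules.}
Each such module has a presentation, by Lemma~\ref{lem:monomial} and Proposition~\ref{prop:normal}. If all its active crossings had action at least $c_r$, then it would be $c_r$-thick. So by Theorem~\ref{thm:thick}, some crossing $\alpha$ has $1\le a(\alpha)<c_r$.

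Fix the crossing word, the positions and $\alpha$, and write \eqref{eq:action} as $\sum_if_i(d_i)$. We have $f_i(0)=f_i(r)=0$ and $f_i(1)\ne0$. So the points $(d,rf_i(d))\in\Z^2$ do not lie on a line. At least $n/2^r$ of the sets $J_i$ coincide. Conditioning on the other depths, we find that $\mathcal E$ and $1\le a(\alpha)<c_r$ both hold with probability $O(1/n)$. This accounts for $O(n^{-1/2}w)$ depth sequences. Since a diagram presents at most one module, the bound follows.

\smallskip
\emph{Step 2: reduction to sparse diagrams.}
Call a diagram \emph{sparse} if every crossing $\sigma_d$ is immediately preceded by $\pi_d$. The diagram of Proposition~\ref{prop:normal} is sparse unless two of its crossings lie between the same consecutive punctures. There are only $O(n^{h-1}w)$ diagrams of the latter kind.

In a sparse diagram, two strands can cross only after a puncture separates them. Any two strands do cross. Hence, just before each puncture, the strands have distinct itineraries and are in lexicographic order. So if a sparse diagram presents $M$, then $\overline M$ is a band module from which the diagram can be recovered. In particular $M$ is indecomposable.

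Up to an error $O(n^{h-1}w)$, the number of rigid indecomposable modules therefore equals the number of sparse diagrams which admit a presentation. By Lemma~\ref{lem:constant}, a diagram admits one if and only if some nonsingular solution of \eqref{eq:braid} has positive action at all its active crossings. For each crossing word there are finitely many such solutions.

\smallskip
\emph{Step 3: counting sparse diagrams.}
Fix $\beta$, and place its $j$-th crossing just after puncture number $ns_j$, where $0<s_1<\dots<s_h\le1$. Put
\[
\mu_j=\sum_{d\ge j}p_d-\frac1r\sum_dd\,p_d\qquad(1\le j\le r).
\]
These numbers are strictly decreasing and have sum zero. By \eqref{eq:action}, the mean of $a(\alpha)$ is $nA_\alpha(s)+o(n)$, where
\[
A_\alpha(s)=\int_0^1\sum_{j\in J(u)}\mu_j\;du
\]
and $J(u)$ is the set of levels of the loop of $\alpha$ at position $u$. The function $A_\alpha$ is affine in $s$.

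We check that $A_\alpha$ is not identically zero. Otherwise $\sum_{j\in J(u)}\mu_j=0$ on every interval between crossings. A crossing which changes $J(u)$ changes this sum, so $J(u)=J$ is constant. The set $J$ is not an initial segment, so there is a $j\notin J$ with $j+1\in J$. The letter $\sigma_j$ occurs in $\beta$, because $\beta$ gives an $r$-cycle. This crossing is not $\alpha$, where the loop occupies the upper level. So it changes $J$, a contradiction.

Let $\Omega_\beta$ be the set of $s$ in the simplex for which some nonsingular solution of \eqref{eq:braid} has $A_\alpha(s)>0$ at all its active crossings. It is a finite union of polyhedra. Given $\mathcal E$, the diagram is sparse with probability tending to $p_{e_1}\cdots p_{e_h}$. If $s$ stays away from the hyperplanes $A_\alpha=0$, then with probability tending to one every $a(\alpha)$ has the sign of $A_\alpha(s)$. Summing over the positions, we find that the number of rigid indecomposable modules is $(C_r(\kappa)+o(1))\,n^hw$, where
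\begin{equation}\label{eq:constant}
C_r(\kappa)=\sum_{\beta=\sigma_{e_1}\cdots\sigma_{e_h}}p_{e_1}\cdots p_{e_h}\,\vol(\Omega_\beta).
\end{equation}

\smallskip
\emph{Step 4: the constant is positive.}
Take $\beta=(\sigma_1\cdots\sigma_{r-1})^{r+1}$. It has $r^2-1$ letters and gives an $r$-cycle. The matrix $B_{r-1}(\gamma_{r-1})\cdots B_1(\gamma_1)$ is a companion matrix, with characteristic polynomial $u^r-\gamma_{r-1}u^{r-1}-\dots-\gamma_1u-1$. Choose $\omega\in\C$ with $\omega^r=-1$, and choose the $\gamma_j$ so that this polynomial is $(u^{r+1}-\omega^{r+1})/(u-\omega)$. The $(r+1)$-st power of the matrix is then the scalar $\omega^{r+1}$. Rescaling the strands along the single curve converts this identity into a solution of \eqref{eq:braid}.

Let $s$ approach the point at which the $r+1$ factors $\sigma_1\cdots\sigma_{r-1}$ are concentrated at equally spaced positions on the circle. The loop of a crossing $\alpha=\sigma_d$ spends one interval at each of the levels $d,d-1,\dots,1$. It then runs through complete cycles $r,r-1,\dots,1$, which contribute zero. So
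\[
A_\alpha(s)\longrightarrow\frac{\mu_1+\dots+\mu_d}{r+1}>0.
\]
Thus all $A_\alpha$ are positive on a nonempty open subset of the simplex. Our solution therefore occurs in a presentation, so it is nonsingular by Lemma~\ref{lem:constant}. Hence $\vol(\Omega_\beta)>0$ and $C_r(\kappa)>0$.

\smallskip
Comparing this count with Step 1 proves part (1). Part (2) follows, because the reachable indecomposable modules of rank $r$ correspond to the cluster variables of degree $r$. \qed

\end{document}
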